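\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks=true}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Compact Lipschitz retractions]{Compact Lipschitz retractions and approximation properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on Lipschitz retractions of a Banach space onto a compact convex subset with dense linear span. First, for every $2<p<\infty$ we construct a subspace of $\ell_p$ which admits such a retraction and fails the compact approximation property. Hence the retraction property considered by Godefroy and Ozawa implies none of the classical approximation properties, and neither does Lipschitz approximability. Second, we show that every separable Banach space with the $\pi$-property admits such a retraction onto a set which is as small as we wish. Together with a theorem of H\'ajek and Medina, this characterizes the $\pi$-property.
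\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the linear information carried by Lipschitz maps with compact range. By a theorem of Godefroy and Kalton \cite{GK03}, if the identity of a separable Banach space is the pointwise limit of equi-Lipschitz maps with finite dimensional range, then the space has the bounded approximation property. When the ranges are only required to be relatively compact, the space is called Lipschitz approximable (see \cite{Kal12}, \cite{God20}). The most natural source of such maps is a Lipschitz retraction onto a generating compact convex set, composed with dilations. Following \cite{HM21}, we call such a set a GCCR. Godefroy and Ozawa \cite{GO14} asked whether every separable Banach space has one.

The work on this question has tied it to the linear approximation properties. H\'ajek and Medina constructed a GCCR in every space with a finite dimensional decomposition \cite{HM21}. In the opposite direction, they proved that a \emph{small} GCCR forces the $\pi$-property \cite{HM21} and that a \emph{flat} one forces the bounded approximation property \cite{HM22}. They left open whether results of this kind hold for arbitrary compact convex sets. Medina \cite{Med22} then showed that every separable space has, for each $\alpha<1$, an $\alpha$-H\"older retraction onto a generating compact convex set. His sets are flat, so they are not Lipschitz retracts when the bounded approximation property fails. See also \cite{Med23} for a restriction on the possible Lipschitz constants. All this suggests that $\alpha=1$ is the exponent at which linear approximation becomes necessary.

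Our first main result, Theorem \ref{mainth}, shows that this is not so. There is a uniformly convex space which has a GCCR and fails even the compact approximation property. As far as we know, no space without a finite dimensional decomposition was previously shown to have a GCCR.

The same example separates Lipschitz approximability from linear approximation. Godefroy \cite{God20} observed that the metric compact approximation property implies Lipschitz approximability, so that the space of Willis \cite{Wil92} is Lipschitz approximable and fails the approximation property. In that example the approximation still comes from compact linear operators. Likewise, equi-Lipschitz approximation by maps with relatively compact sets of \emph{slopes} amounts to the bounded compact approximation property (see \cite[Section 5]{Jun26}). In our space the identity is a pointwise limit of nonexpansive maps with relatively compact range, yet compact operators do not approximate it, with or without a bound on their norms.

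The construction occupies Section \ref{example} and borrows two known ideas. The obstruction to linear approximation is the trace argument of Enflo \cite{Enf73}, in the probabilistic form due to Davie \cite{Dav73} (see also \cite[Section 2.d]{LT77}). The idea of approximating the identity by shifts along a scale of norms comes from Willis \cite{Wil92}. The new point is that our shifts are compact for one part of the norm only. The remaining part is handled by a truncation of coordinates, which is Lipschitz because it alters very few of them.

The second main result, proved in Section \ref{pi}, is the converse to the theorem of H\'ajek and Medina on small retracts. Every separable space with the $\pi$-property has a GCCR, which can be taken as small as desired (Theorem \ref{mainpi}). Thus a small GCCR exists exactly when the space has the $\pi$-property (Corollary \ref{charac}). In \cite{HM21} this equivalence was obtained for dual spaces.

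\subsection{Definitions and notation.}

All Banach spaces are real. A subset of a Banach space $X$ is generating if its linear span is dense in $X$. A retraction of a set $M$ onto $K\subset M$ is a map $M\to K$ which fixes every point of $K$. A GCCR of $X$ is a generating compact convex set onto which $X$ has a Lipschitz retraction. We will use that the radial retraction of a normed space onto its unit ball is $2$-Lipschitz.

The space $X$ has the compact approximation property (CAP) if for every compact $L\subset X$ and every $\ep>0$ there is a compact linear operator $T$ on $X$ with $\|x-Tx\|\le\ep$ for all $x\in L$. This is implied by the approximation property, and hence by its bounded version. A separable space has the $\pi$-property if and only if there are finite dimensional subspaces $E_1\subset E_2\subset\cdots$ with dense union and uniformly bounded linear projections onto them. Background on these properties is in \cite{Cas01}, and on retractions in \cite{BL00}.

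Finite sets carry their uniform probability, to which $\E$ and $\|\cdot\|_q$ refer.

\section{A compact retract in a space without the CAP}\label{example}

The whole section is devoted to the next theorem.

\begin{theorem}\label{mainth}
For every $2<p<\infty$ there is a closed subspace $X$ of $L_p$, isomorphic to a subspace of $\ell_p$, with the following properties.
\begin{enumerate}
\item There is a $20$-Lipschitz retraction of $X$ onto a generating compact convex symmetric set.\label{p1}
\item The identity of $X$ is the pointwise limit of a sequence of $1$-Lipschitz maps with relatively compact range.\label{p2}
\item $X$ fails the compact approximation property.\label{p3}
\end{enumerate}
\end{theorem}

\subsection{The construction.}

Fix $2<p<\infty$. We define integers recursively by
$$n_1=1,\qquad m_k=2^{n_k},\qquad n_{k+1}=8^{m_1+\dots+m_k}.$$
Let $n_*=n_{24}$. From now on in this section the index $n$ runs over the integers $n\ge n_*$. Put $k(n)=\max\{k:n_k\le n\}$. This sequence is nondecreasing and unbounded, and
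\begin{equation}\label{kn}
24\le k(n)\le n,\qquad 8^{m_1+\dots+m_{k(n)-1}}\le n.
\end{equation}
Moreover, either $k(n+1)=k(n)$, or else $k(n+1)=k(n)+1$ and $m_{k(n)+1}=2^{n+1}$. Let
$$\Omega_n=\prod_{i=1}^{k(n)}\{0,\dots,m_i-1\},\qquad J_n=\{2^n,\dots,2^{n+1}-1\},\qquad \Lambda_n=J_n\cup J_{n+1}.$$
We denote by $Z_n$ the finite dimensional space of all families $(f_j)_{j\in J_n}$ of real functions on $\Omega_n$, and by $Z$ the algebraic direct sum of the $Z_n$. Our space will be a completion of $Z$.

For $i\le k(n)$ let $V_i$ be the shift in the $i$-th variable of $\Omega_n$. That is, $V_ih(\omega)=h(\omega-e_i)$ if $\omega_i\ge1$, and $V_ih(\omega)=0$ if $\omega_i=0$. These operators commute, they are contractions for every $\|\cdot\|_q$, and $V_i^{m_i}=0$. On functions on $\Omega_n$ we set
$$D=\sum_{i=1}^{k(n)}(\Id-V_i).$$
We let $D$ act on $Z$ coordinate by coordinate, so that it leaves each $Z_n$ invariant. Finally, we define on all of $Z$
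$$S_t=e^{-tD}\quad(t\ge0),\qquad A_n=\Id-\frac{D}{k(n)}.$$

\begin{lemma}\label{powers}
For every $n$ and every integer $r\ge0$:
\begin{enumerate}
\item $\|A_n^rh\|_1\le n4^{-r}\|h\|_1$ for every function $h$ on $\Omega_n$ or on $\Omega_{n+1}$.
\item $|\E A_n^r\one_{\Omega_{n+1}}-\E A_n^r\one_{\Omega_n}|\le n2^{-n}3^{-r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=k(n)$ and $\mu=m_1+\dots+m_{k-1}$. On both sets $A_n=U+B$, where $U=k^{-1}\sum_{i<k}V_i$. Here $B=k^{-1}V_k$, except on $\Omega_{n+1}$ when $k(n+1)=k+1$, where $B=k^{-1}(V_k+V_{k+1}-\Id)$. The operators $U$ and $B$ commute and $U^\mu=0$. For $\|\cdot\|_1$ we have $\|U\|\le1$ and $\|B\|\le3/k\le1/8$. By \eqref{kn},
$$\|A_n^r\|\le\sum_{l\le\min\{r,\mu\}}\binom rl8^{l-r}\le2^r8^{\mu-r}\le n4^{-r}.$$

For the second part we may assume that $k(n+1)=k+1$. Then $\Omega_{n+1}=\Omega_n\times\{0,\dots,2^{n+1}-1\}$, and $A_n$ acts on this product as $A_n\otimes\Id+k^{-1}\Id\otimes(V_{k+1}-\Id)$. Therefore
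$$\E A_n^r\one_{\Omega_{n+1}}-\E A_n^r\one_{\Omega_n}=\sum_{l=1}^r\binom rl\big(\E A_n^{r-l}\one_{\Omega_n}\big)\,k^{-l}\,\E(V_{k+1}-\Id)^l\one.$$
Since $\|(V_{k+1}-\Id)\one\|_1=2^{-n-1}$, the last expectation is at most $2^l2^{-n}$ in absolute value. By the first part, the sum is bounded by $n2^{-n}(1/4+2/k)^r\le n2^{-n}3^{-r}$.
\end{proof}

We also need a real version of Davie's random choice of characters \cite{Dav73}. Let $G_n$ be the group $\{-1,1\}^{n+2}$. Put $\sigma_n(j)=-2^{-n}$ for $j\in J_n$ and $\sigma_n(j)=2^{-n-1}$ for $j\in J_{n+1}$.

\begin{lemma}\label{davie}
For every $n$ there are orthonormal functions $u^n_j:G_n\to\{-1,1\}$, $j\in\Lambda_n$, such that whenever $|l-n|\le1$, $l\ge n_*$, $g\in G_n$ and $g'\in G_l$,
$$\Big|\sum_{j\in\Lambda_n\cap\Lambda_l}\sigma_n(j)u^n_j(g)u^l_j(g')\Big|\le4\sqrt n\,2^{-n/2}.$$
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a sum of $2^n$ independent centered variables bounded by $2$ exceeds $4\sqrt{n2^n}$ in absolute value with probability at most $2e^{-2n}$. If the variables are bounded by $1$, the probability is at most $2e^{-8n}$.

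Take $2^n$ disjoint triples of characters of $G_n$. From each triple choose one character, uniformly and independently. Label the chosen characters as $\chi^n_j$, $j\in J_n$, and the other members of the triples as $\chi^n_j$, $j\in J_{n+1}$. For fixed $g$, the quantity $2^n\sum_{j\in\Lambda_n}\sigma_n(j)\chi^n_j(g)$ is a sum of $2^n$ independent centered variables bounded by $2$. As $2^{n+3}e^{-2n}<1$, some choice gives
$$\Big|\sum_{j\in\Lambda_n}\sigma_n(j)\chi^n_j(g)\Big|\le4\sqrt n\,2^{-n/2}\qquad\text{for all }g\in G_n.$$
Fix such a choice for every $n$. As $2^{2n+4}e^{-8n}<1$, for $n>n_*$ there are signs $\theta_j$, $j\in J_n$, with
$$\Big|\sum_{j\in J_n}\theta_j\chi^n_j(g)\chi^{n-1}_j(g')\Big|\le4\sqrt{n2^n}\qquad\text{for all }g\in G_n,\ g'\in G_{n-1}.$$
For $j\in J_{n_*}$ let $\theta_j=1$. Define $u^n_j=\theta_j\chi^n_j$ for $j\in J_n$ and $u^n_j=\chi^n_j$ for $j\in J_{n+1}$. The case $l=n$ is the first estimate at the point $gg'$. The cases $l=n-1$ and $l=n+1$ follow from the second estimate, applied to $n$ and to $n+1$ respectively.
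\end{proof}

Consider the numbers
$$\ep_n=n^{-\frac{p+4}{p-2}},\qquad\eta_n=\frac{\ep_{n+1}}{8(n+1)^5},$$
and the weight $w_n(\omega)=4^{-(\omega_1+\dots+\omega_{k(n)-1})}$ on $\Omega_n$. By \eqref{kn}, $1/n\le w_n\le1$. For $g\in G_n$ and $f\in Z$ let
$$\varphi_{n,g}(f)=\sum_{j\in\Lambda_n}u^n_j(g)\,\E f_j.$$
We define three families of seminorms on $Z$:
\begin{align*}
a_n(f)&=\Big(\sum_{j\in J_n}\|f_j\|_p^p\Big)^{1/p},\qquad
b_n(f)=\Big(\sum_{j\in J_n}\|w_nf_j\|_2^2\Big)^{1/2},\\
c_n(f)&=\eta_n\Big(\sum_{r=0}^\infty\frac{2^{pr}}{|G_n|}\sum_{g\in G_n}|\varphi_{n,g}(A_n^rf)|^p\Big)^{1/p}.
\end{align*}
By Lemma \ref{powers} the last series converges, and
\begin{equation}\label{cn}
c_n(f)\le2n\eta_n\sum_{j\in\Lambda_n}\|f_j\|_1.
\end{equation}
Put $q_n=(b_n^p+c_n^p)^{1/p}$. The space $X$ is the completion of $Z$ under the norm
$$\|f\|=\Big(\sum_na_n(f)^p+q_n(f)^p\Big)^{1/p}.$$

Each of $a_n,b_n,c_n$ is induced by a finite rank linear map from $Z$ into $\ell_p$ or $\ell_2$. Hence $X$ is isometric to a subspace of an $\ell_p$-sum of finite dimensional subspaces of $L_p$. It follows that $X$ embeds isometrically into $L_p$ and isomorphically into $\ell_p$. We also obtain a compactness criterion.

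\begin{fact}\label{compact}
A bounded subset of $Z$ is relatively compact in $X$ provided that $\sum_{n\ge N}(a_n^p+q_n^p)$ tends to zero uniformly on it as $N\to\infty$.
\end{fact}

\subsection{The compact convex set.}

For $N\ge n_*$ we consider the box
$$Q_N=\{f\in Z:\|f_j\|_\infty\le\ep_n\text{ whenever }n\ge N\text{ and }j\in J_n\},$$
and we write $Q=Q_{n_*}$. If $f\in Q_N$ and $n\ge N$, then
\begin{equation}\label{box}
a_n(f)^p\le\ep_n^{p-2}\sum_{j\in J_n}\|f_j\|_2^2\le n^{-p-2}\,b_n(f)^2.
\end{equation}
Let
$$\Phi(f)=\sum_nk(n)^{p-1}q_n(f)^p,\qquad K_0=\{f\in Q:\Phi(f)\le1\},$$
and let $K$ be the closure of $K_0$ in $X$.

\begin{lemma}\label{setK}
$K$ is a generating compact convex symmetric subset of $B_X$.
\end{lemma}

\begin{proof}
The set $K_0$ is convex and symmetric, and it contains a positive multiple of every element of $Z$. If $f\in K_0$ then $b_n(f)\le1$ for all $n$, so \eqref{box} gives
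$$\sum_{n\ge N}a_n(f)^p+q_n(f)^p\le\sum_{n\ge N}n^{-4}+k(N)^{1-p}.$$
The right hand side is less than $1$ for $N=n_*$ and tends to zero. Fact \ref{compact} applies.
\end{proof}

\subsection{The retraction.}

We will first enter the box by truncation, and then follow the semigroup until it reaches $K_0$. Let $C_N:Z\to Q_N$ be the retraction which replaces $f_j$ by $\max\{-\ep_n,\min\{f_j,\ep_n\}\}$ for $j\in J_n$ and $n\ge N$, and leaves the other coordinates unchanged.

\begin{lemma}\label{trunc}
If $f,f'\in Z$ have norm at most $M$, then
$$\|C_Nf-C_Nf'\|\le\Big(1+\frac{M}{N-2}\Big)\|f-f'\|.$$
\end{lemma}

\begin{proof}
Since $|C_Nf-C_Nf'|\le|f-f'|$ pointwise, the truncation is nonexpansive for each $a_n$ and each $b_n$. To treat $c_n$, let $v=(f-C_Nf)-(f'-C_Nf')$. Take $j\in J_n$. If $n<N$ then $v_j=0$. In any case $|v_j|\le|f_j-f'_j|$, and $v_j$ vanishes wherever $|f_j|+|f'_j|\le\ep_n$. Thus
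$$|v_j|\le\ep_n^{-1}\big(|f_j|+|f_j'|\big)\,|f_j-f_j'|.$$
The Cauchy--Schwarz inequality and the bound $w_n\ge1/n$ yield
$$\sum_{j\in J_n}\|v_j\|_1\le\frac{n^2}{\ep_n}\big(b_n(f)+b_n(f')\big)b_n(f-f')\le\frac{2Mn^2}{\ep_n}\|f-f'\|.$$
By \eqref{cn},
$$c_n(v)\le2n\eta_n\frac{4M(n+1)^2}{\ep_{n+1}}\|f-f'\|\le\frac{M}{n^2}\|f-f'\|,$$
and $c_n(v)=0$ for $n<N-1$. As $c_n(C_Nf-C_Nf')\le c_n(f-f')+c_n(v)$, Minkowski's inequality gives
$$\|C_Nf-C_Nf'\|\le\|f-f'\|+\sum_{n\ge N-1}c_n(v)\le\Big(1+\frac M{N-2}\Big)\|f-f'\|.\qedhere$$
\end{proof}

\begin{lemma}\label{flow}
For all $f\in Z$, $t\ge0$ and $n$,
\begin{align*}
a_n(Df)&\le2k(n)\,a_n(f),&a_n(S_tf)&\le a_n(f),\\
q_n(Df)&\le\tfrac32k(n)\,q_n(f),&q_n(S_tf)&\le e^{-tk(n)/2}q_n(f).
\end{align*}
In particular $\|S_tf\|\le\|f\|$. Moreover, $S_t(Q_N)\subset Q_N$ for every $N$.
\end{lemma}

\begin{proof}
Let $k=k(n)$. On functions on $\Omega_n$ we have $S_t=e^{-tk}\exp(t\sum_{i\le k}V_i)$, which is a contraction for $\|\cdot\|_p$ and $\|\cdot\|_\infty$. The first line and the invariance of $Q_N$ follow.

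For a function $h$ on $\Omega_n$ we have $w_nV_ih=\frac14V_i(w_nh)$ if $i<k$, and $w_nV_kh=V_k(w_nh)$. Since $A_n=k^{-1}\sum_{i\le k}V_i$ on $Z_n$, we get $b_n(A_nf)\le(\frac14+\frac1k)b_n(f)\le\frac12b_n(f)$. Shifting the index $r$ in the definition of $c_n$ shows that $c_n(A_nf)\le\frac12c_n(f)$. Hence $q_n(A_nf)\le\frac12q_n(f)$. The second line now follows from $D=k(\Id-A_n)$ and $S_t=e^{-tk}\exp(tkA_n)$.
\end{proof}

In particular $\Phi(S_tf)\le e^{-t}\Phi(f)$, so we may define for $f\in Z$
$$\tau(f)=\min\{t\ge0:\Phi(S_tf)\le1\},\qquad F(f)=S_{\tau(f)}f.$$

\begin{prop}\label{hitting}
The map $F$ is a $5$-Lipschitz retraction of $Q$ onto $K_0$.
\end{prop}

\begin{proof}
By Lemma \ref{flow}, $F$ maps $Q$ into $K_0$, and it fixes $K_0$. It is enough to estimate its Lipschitz constant on $Q\cap Y$, where $Y=Z_{n_*}\oplus\dots\oplus Z_N$ for an arbitrary $N$. The space $Y$ is finite dimensional and invariant under $D$. The function $\Phi$ is of class $C^1$ on $Y$, because by Lemma \ref{powers} the series defining $c_n^p$ and the series of derivatives converge uniformly on bounded sets.

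Put $\Psi(y)=\sum_nk(n)^pq_n(y)^p$, so that $\Psi\ge\Phi$. For $y\in Y$ and $t\ge0$, Lemma \ref{flow} gives
$$\Phi(S_ty)\le\sum_nk(n)^{p-1}e^{-ptk(n)/2}q_n(y)^p,$$
with equality at $t=0$. Differentiating at $t=0$ we obtain
\begin{equation}\label{descent}
\Phi'(y)(Dy)\ge\frac p2\Psi(y).
\end{equation}
On the other hand, H\"older's inequality gives, for $h\in Y$,
\begin{equation}\label{sens}
|\Phi'(y)h|\le p\sum_nk(n)^{p-1}q_n(y)^{p-1}q_n(h)\le p\,\Psi(y)^{1-1/p}\|h\|.
\end{equation}

Let $f\in Y$ with $\Phi(f)>1$, and put $y=F(f)$. Then $\tau(f)$ is the only solution $t\ge0$ of $\Phi(S_tf)=1$, and $\Psi(y)\ge1$. By \eqref{descent} and the implicit function theorem, $\tau$ is $C^1$ near $f$. By \eqref{descent} and \eqref{sens},
$$|\tau'(f)h|=\frac{|\Phi'(y)(S_{\tau(f)}h)|}{\Phi'(y)(Dy)}\le2\Psi(y)^{-1/p}\|h\|.$$
Assume in addition that $f\in Q$, so that $y\in K_0$. By Lemma \ref{flow}, \eqref{kn} and \eqref{box},
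$$\|Dy\|^p\le\sum_n(2n)^pn^{-p-2}+\Big(\frac32\Big)^p\Psi(y)\le2^p\Big(\frac14+\frac9{16}\Psi(y)\Big)\le2^p\Psi(y).$$
Therefore
\begin{equation}\label{five}
\|F'(f)h\|=\big\|S_{\tau(f)}h-(\tau'(f)h)\,Dy\big\|\le5\|h\|.
\end{equation}

Finally, $0\le\tau\le\max\{0,\log\Phi\}$, so $F$ is also continuous on $Y$ at the points where $\Phi\le1$. A segment in $Q\cap Y$ meets the closed convex set $\{\Phi\le1\}$ in a possibly empty subsegment, on which $F$ is the identity. On the at most two remaining pieces \eqref{five} holds. Hence $F$ is $5$-Lipschitz along the segment.
\end{proof}

\begin{proof}[Proof of parts \eqref{p1} and \eqref{p2} of Theorem \ref{mainth}]
Let $P$ be the radial retraction of $Z$ onto its unit ball. By Lemmas \ref{setK} and \ref{trunc} and Proposition \ref{hitting}, the map $F\circ C_{n_*}\circ P:Z\to K_0$ fixes $K_0$ and has Lipschitz constant at most $5\cdot2\cdot2=20$. Its continuous extension to $X$ is a retraction onto $K$. This proves \eqref{p1}.

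For \eqref{p2}, fix $s\in\N$ and let $M=se^s$. Let $\psi(u)$ be equal to $1$ for $u\le s$, to $1-s^{-1}\log(u/s)$ for $s\le u\le M$, and to $0$ for $u\ge M$. Put $P_sf=\psi(\|f\|)f$. If $0<\|f\|\le\|f'\|$, then
$$\|P_sf-P_sf'\|\le\|f-f'\|+\frac{\|f\|}s\log\frac{\|f'\|}{\|f\|}\le\Big(1+\frac1s\Big)\|f-f'\|.$$
Moreover $\|P_sf\|\le M$ for all $f$. Choose $N\ge\max\{n_*,sM+2\}$ and define
$$H_s=(1+1/s)^{-2}\,S_{1/s}\circ C_N\circ P_s.$$
By Lemmas \ref{trunc} and \ref{flow}, this map is $1$-Lipschitz on $Z$, and so it extends to $X$. For $f\in Z$ the vector $C_NP_sf$ lies in $Q_N$ and has norm at most $2M$. Hence for $L\ge N$, by \eqref{box} and Lemma \ref{flow},
$$\sum_{n\ge L}a_n(H_sf)^p+q_n(H_sf)^p\le4M^2\sum_{n\ge L}n^{-4}+(2M)^pe^{-pk(L)/(2s)}.$$
By Fact \ref{compact}, $H_s$ has relatively compact range. For fixed $f\in Z$ and all large $s$ we have $H_sf=(1+1/s)^{-2}S_{1/s}f$, which tends to $f$. By density, $H_s\to\Id$ pointwise on $X$.
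\end{proof}

\subsection{Failure of the compact approximation property.}

For $j\in J_n$ let $x_j\in Z$ have $j$-th coordinate $\one_{\Omega_n}$ and all other coordinates zero, and let $x_j^*(f)=\E f_j$. By \eqref{cn} we have $\|x_j\|\le4$. Also $|x_j^*(f)|\le a_n(f)$, so $x_j^*$ extends to an element of $B_{X^*}$. Put
$$y_{n,g}=\sum_{j\in\Lambda_n}\sigma_n(j)u^n_j(g)\,x_j\qquad(g\in G_n).$$

\begin{lemma}\label{smallvec}
$\|y_{n,g}\|\le14\sqrt n\,2^{-n/2}$ for every $n$ and every $g\in G_n$.
\end{lemma}

\begin{proof}
Write $y=y_{n,g}$. The only seminorms which may be nonzero at $y$ are $a_n,a_{n+1},b_n,b_{n+1}$ and $c_{n-1},c_n,c_{n+1}$. We show that each of these seven numbers is at most $2\sqrt n\,2^{-n/2}$. The first four are bounded by $(\sum_j\sigma_n(j)^2)^{1/2}\le2\cdot2^{-n/2}$, because $p>2$ and the weights are at most $1$.

Let $|l-n|\le1$ with $l\ge n_*$, and let $g'\in G_l$. We have
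$$\varphi_{l,g'}(A_l^ry)=\sum_{j\in\Lambda_n\cap\Lambda_l}\sigma_n(j)u^n_j(g)u^l_j(g')\,x_j^*(A_l^rx_j).$$
If $l\ne n$, the factor $x_j^*(A_l^rx_j)$ does not depend on $j\in\Lambda_n\cap\Lambda_l$, and it is at most $l4^{-r}$ in absolute value by Lemma \ref{powers}. If $l=n$, it equals $\E A_n^r\one_{\Omega_n}$ on $J_n$, and on $J_{n+1}$ it differs from this number by at most $n2^{-n}3^{-r}$. Since $\sum_{j\in J_{n+1}}|\sigma_n(j)|=1$, Lemma \ref{davie} gives in all cases
$$|\varphi_{l,g'}(A_l^ry)|\le l4^{-r}\cdot4\sqrt n\,2^{-n/2}+l2^{-n}3^{-r}\le5l\,3^{-r}\sqrt n\,2^{-n/2}.$$
As $\sum_r(2/3)^r=3$ and $l\eta_l\le1/8$, we conclude that $c_l(y)\le2\sqrt n\,2^{-n/2}$.
\end{proof}

\begin{proof}[Proof of part \eqref{p3} of Theorem \ref{mainth}]
For a bounded linear operator $T$ on $X$ let
$$\beta_n(T)=2^{-n}\sum_{j\in J_n}x_j^*(Tx_j).$$
The functionals $\varphi_{n,g}=\sum_{j\in\Lambda_n}u_j^n(g)x_j^*$ are defined on $X$. Since the $u^n_j$ are orthonormal,
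$$\beta_{n+1}(T)-\beta_n(T)=\sum_{j\in\Lambda_n}\sigma_n(j)x_j^*(Tx_j)=\frac1{|G_n|}\sum_{g\in G_n}\varphi_{n,g}(Ty_{n,g}).$$
The term $r=0$ in the definition of $c_n$ shows that $\|\varphi_{n,g}\|\le\kappa_n:=2^{(n+2)/p}/\eta_n$. Now $1/\eta_n$ grows polynomially and $1/p<1/2$. By Lemma \ref{smallvec}, $\max_gn^2\kappa_n\|y_{n,g}\|\to0$. Hence the set
$$L=\{0\}\cup\{x_j:j\in J_{n_*}\}\cup\{n^2\kappa_ny_{n,g}:n\ge n_*,\ g\in G_n\}$$
is compact. We have $|\beta_{n_*}(T)|\le\max_{x\in L}\|Tx\|$ and $|\beta_{n+1}(T)-\beta_n(T)|\le n^{-2}\max_{x\in L}\|Tx\|$, so
\begin{equation}\label{trace}
|\beta_n(T)|\le2\max_{x\in L}\|Tx\|\qquad\text{for all }n.
\end{equation}

The sequence $(x_j^*)$ is bounded and tends to zero pointwise on $Z$, hence uniformly on compact subsets of $X$. If $T$ is compact, then $x_j^*(Tx_j)\to0$, and so $\beta_n(T)\to0$. Since $\beta_n(\Id)=1$, applying \eqref{trace} to $\Id-T$ yields
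$$\max_{x\in L}\|x-Tx\|\ge\frac12$$
for every compact operator $T$ on $X$.
\end{proof}

\begin{corollary}
Neither the existence of a GCCR nor Lipschitz approximability implies the compact approximation property, even among subspaces of $\ell_p$ with $2<p<\infty$. In particular, the smallness and flatness hypotheses cannot be removed from the theorems of \cite{HM21} and \cite{HM22}.
\end{corollary}

\begin{proof}
Both nonlinear properties and the CAP are invariant under isomorphisms, so Theorem \ref{mainth} applies.
\end{proof}

\section{Small retracts and the $\pi$-property}\label{pi}

We now turn to the retracts which do carry linear information. H\'ajek and Medina \cite[Section 4]{HM21} proved the following. There are positive numbers $(t_d)_{d\in\N}$, independent of the space, such that a Banach space $X$ has the $\pi$-property whenever it has a compact Lipschitz retract $K$ satisfying
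\begin{equation}\label{small}
\rho_nB_{E_n}\subset K\subset E_n+t_{\dim E_n}\,\rho_nB_X\qquad(n\in\N)
\end{equation}
for some radii $\rho_n>0$ and some increasing finite dimensional subspaces $E_n$ with dense union. Such sets are small in their terminology. The explicit values of $t_d$ will not matter, because we can achieve any prescribed ratios.

\begin{theorem}\label{mainpi}
Let $E_1\subset E_2\subset\cdots$ be nonzero finite dimensional subspaces of a Banach space $X$ with dense union, and let $P_n$ be projections of $X$ onto $E_n$ with $\|P_n\|\le\lambda$. For every sequence $(s_n)$ of positive numbers there are radii $\rho_n>0$ and a compact convex symmetric set $K$ such that
$$\rho_nB_{E_n}\subset K\subset E_n+s_n\rho_nB_X\qquad(n\in\N),$$
and there is a $117\lambda^2$-Lipschitz retraction of $X$ onto $K$.
\end{theorem}

As in \cite{HM21}, the retraction is a limit of retractions onto finite dimensional sets. Our projections need not commute, and each enlargement of the set could multiply the Lipschitz constant. We prevent this by keeping the sets smooth. Close to a smooth body, the constant can be brought back to a value depending only on $\lambda$.

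\subsection{The construction.}

Fix on each $E_n$ a smooth norm $|\cdot|_n$ with $\|y\|\le|y|_n\le2\|y\|$, and let $d_n$ be the corresponding distance. We keep $d$ for the distance of $X$. For a nonempty compact convex set $C\subset E_n$ and $r>0$ we write
$$C^{n,r}=\{y\in E_n:d_n(y,C)\le r\}.$$

\begin{lemma}\label{local}
Let $K=C^{n,r}$. For some $\delta>0$ there is an $8\lambda$-Lipschitz retraction of $\{x\in X:d(x,K)<\delta\}$ onto $K$.
\end{lemma}

\begin{proof}
We work first in $(E_n,|\cdot|_n)$. The function $g=d_n(\cdot,C)-r$ is convex and $1$-Lipschitz. Let $y\notin C$ and let $c$ be a nearest point to $y$ in $C$. Every subgradient of $g$ at $y$ is a norming functional for $y-c$, so by smoothness there is only one. Hence $g$ is $C^1$ outside $C$, with derivative of norm one.

A Lipschitz partition of unity gives a Lipschitz map $v$ from $E_n$ into the unit ball of $|\cdot|_n$ such that $g'(y)v(y)>3/4$ on the compact set $\{g=0\}$. By uniform continuity there is $0<\eta<r/2$ such that $2\eta\Lip(v)\le1$ and
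$$g'(z)v(y)\ge1/2\qquad\text{whenever }0\le g(y)\le\eta\text{ and }|z-y|_n\le2\eta.$$
On $\{g\le\eta\}$ define $\Gamma(y)=y-2g^+(y)v(y)$, where $g^+=\max\{g,0\}$. This map fixes $K=\{g\le0\}$. If $0<g(y)\le\eta$, the mean value theorem gives $g(\Gamma(y))\le g(y)-2g(y)/2=0$. So $\Gamma$ is a retraction onto $K$, and its Lipschitz constant for $|\cdot|_n$ is at most $1+2+2\eta\Lip(v)\le4$.

If $d(x,K)<\delta:=\eta/(2\lambda)$, then $g(P_nx)\le\eta$. The map $\Gamma\circ P_n$ is the required retraction.
\end{proof}

\begin{lemma}\label{reset}
Let $K=C^{n,r}$ and let $R$ be an $L$-Lipschitz retraction of $X$ onto $K$, with $L\ge8\lambda$. For every $\ep>0$ there are $\delta'>0$ and an $(L+\ep)$-Lipschitz retraction of $X$ onto $K$ which is $8\lambda$-Lipschitz on $\{x:d(x,K)<\delta'\}$.
\end{lemma}

\begin{proof}
Let $R_0$ and $\delta$ be given by Lemma \ref{local}, and write $d_x=d(x,K)$. Choose $\delta'>0$ and $\psi:[0,\infty)\to[0,1]$ which vanishes on $[0,\delta']$, equals $1$ on $[\delta/2,\infty)$, and satisfies $|\psi(s)-\psi(t)|\le\frac{\ep}{2L}|\log(s/t)|$ for $s,t>0$. Define
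$$R'(x)=\psi(d_x)R(x)+(1-\psi(d_x))R_0(x)\qquad\text{if }d_x<\delta,$$
and $R'(x)=R(x)$ otherwise. This is a retraction onto the convex set $K$, and it agrees with $R_0$ where $d_x<\delta'$.

Both $R$ and $R_0$ fix a nearest point to $x$ in $K$, so $\|R(x)-R_0(x)\|\le2Ld_x$ when $d_x<\delta$. For $d_x\le d_y<\delta$ we obtain
$$\|R'(x)-R'(y)\|\le L\|x-y\|+2Ld_x|\psi(d_x)-\psi(d_y)|\le(L+\ep)\|x-y\|,$$
using that $s\log(t/s)\le t-s$ for $0<s\le t$. Also $R'=R$ on the open set where $d_x>\delta/2$. Thus $R'$ is locally, and hence globally, $(L+\ep)$-Lipschitz on $X$.
\end{proof}

\begin{prop}\label{step}
Let $K=C^{n,r}$ be an $L$-Lipschitz retract of $X$, with $L\ge116\lambda^2$, and let $\ep>0$. For every sufficiently small $t>0$, the set $K^{n+1,t}$ is an $(L+\ep)$-Lipschitz retract of $X$.
\end{prop}

\begin{proof}
Take $R'$ and $\delta'$ from Lemma \ref{reset} and let $0<t\le\delta'/3$. Write $P=P_{n+1}$ and
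$$\Delta(x)=d_{n+1}(Px,K)+\|x-Px\|,\qquad\theta(x)=\min\big\{1,(2-\Delta(x)/t)^+\big\}.$$
The function $\Delta$ is $4\lambda$-Lipschitz, $d(x,K)\le\Delta(x)$, and $\theta\Delta\le t$. Define $\widetilde R:X\to E_{n+1}$ by
$$\widetilde R(x)=(1-\theta(x))R'(x)+\theta(x)Px.$$
By convexity, $d_{n+1}(\widetilde R(x),K)\le\theta(x)\Delta(x)\le t$. If $x\in K^{n+1,t}$, then $Px=x$ and $\theta(x)=1$. So $\widetilde R$ is a retraction onto $K^{n+1,t}$.

On the open set $\{\Delta>2t\}$ we have $\widetilde R=R'$. On the open set $\{\Delta<3t\}$ the map $R'$ is $8\lambda$-Lipschitz. Since $P$ and $R'$ both fix $K$, there we have $\|Px-R'(x)\|\le9\lambda\,d(x,K)\le27\lambda t$. Therefore the Lipschitz constant of $\widetilde R$ on this set is at most
$$8\lambda+\frac{4\lambda}t\cdot27\lambda t\le116\lambda^2\le L.$$
The two open sets cover $X$, and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainpi}]
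Let $r_1=1$ and $K_1=\{0\}^{1,1}$, which is the unit ball of $|\cdot|_1$. Composing $P_1$ with the radial retraction shows that $K_1$ is a $4\lambda$-Lipschitz retract of $X$. We apply Proposition \ref{step} inductively, starting with $L=116\lambda^2$ and taking $\ep=2^{-n}$ at the $n$-th step. This gives numbers and sets
$$0<r_{n+1}\le\min\{r_n/2,\ s_nr_n/4\},\qquad K_{n+1}=K_n^{\,n+1,\,r_{n+1}},$$
together with $117\lambda^2$-Lipschitz retractions $R_n$ of $X$ onto $K_n$.

The sets $K_n$ are increasing, compact, convex and symmetric. Let $K$ be the closure of their union and put $\rho_n=r_n/2$. Then
$$\rho_nB_{E_n}\subset K_n\subset K\subset K_n+2r_{n+1}B_X\subset E_n+s_n\rho_nB_X.$$
In particular $K$ is compact, since $r_n\to0$. The maps $R_n:X\to K$ are equi-Lipschitz and $X$ is separable, so a subsequence converges pointwise to a $117\lambda^2$-Lipschitz map $R:X\to K$. This map fixes every $K_n$, and hence it fixes $K$.
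\end{proof}

Taking $s_n=t_{\dim E_n}$ as in \eqref{small}, and using the theorem of H\'ajek and Medina for the other implication, we arrive at the announced characterization.

\begin{corollary}\label{charac}
An infinite dimensional separable Banach space has the $\pi$-property if and only if it has a small GCCR.
\end{corollary}

\begin{remark}
By Theorems \ref{mainth} and \ref{mainpi}, having a GCCR is strictly weaker than the $\pi$-property and does not imply the CAP. Our arguments do not decide whether the bounded approximation property suffices for the existence of a GCCR, a point raised in \cite{HM22}. Nor do they decide whether every separable Lipschitz approximable space has a GCCR.
\end{remark}

\end{document}
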